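# Minimum Fill-In is NP-hard on planar cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum fill-in of a graph is the least number of edges whose addition makes it chordal. We prove that computing it is NP-hard, under Turing reductions, on planar 3-regular graphs. The proof adapts the replacement of cliques by walls that was used to show that Treewidth is NP-complete on cubic graphs. The main new tool is a planar gadget that simulates a clique exactly, up to an additive term that does not depend on the rest of the graph.

## 1. Introduction

A *triangulation* of a graph $G$ is a chordal supergraph on the same vertex set. Let $\mu(G)$ be the least number of edges in a triangulation, and let $\operatorname{fill}(G)=\mu(G)-|E(G)|$. Computing $\operatorname{fill}(G)$ is the Minimum Fill-In problem. It models the choice of a pivot order that makes a Cholesky factor as sparse as possible. Planar graphs are a central case, since they arise from two-dimensional meshes.

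**Previous results.** The problem is on the open list of Garey and Johnson [7]. Yannakakis [14] proved it NP-complete, using co-bipartite graphs. On general graphs it has no PTAS unless P = NP (Cao and Sandeep [4]), and no constant-factor approximation under the Small Set Expansion Hypothesis [13]. It has a subexponential parameterized algorithm [6].

For planar graphs the known results are algorithmic. Lipton, Rose and Tarjan [11] proved that the fill-in is $O(n\log n)$. Fomin, Philip and Villanger [5] gave a linear kernel and a logarithmic approximation. To my knowledge, it was open whether the planar problem is solvable in polynomial time, and no hardness was known for any proper minor-closed class.

The closest hardness results concern other parameters. Treewidth is NP-complete on cubic graphs [1], and constant-factor hardness there has recently been announced [15]. Neither result covers planar graphs. Kühn [10] recently proved that treedepth is NP-hard under Turing reductions on planar graphs of maximum degree 3.

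**New result.** Write $\operatorname{vc}$ for the vertex cover number.

**Theorem 1.** *Given a connected planar graph $\Gamma$ with at least two edges, one can compute in polynomial time planar cubic graphs $G_1,G_2$ and integers $b,\theta$ such that*
$$\operatorname{vc}(\Gamma)=\left\lfloor\frac{\operatorname{fill}(G_1)-\operatorname{fill}(G_2)-b}{\theta}\right\rfloor .$$

Planar Vertex Cover is NP-hard [8]. Hence **Minimum Fill-In has no polynomial-time algorithm on planar cubic graphs unless P = NP.** The degree bound is optimal, as the problem is trivial for maximum degree 2.

This is a Turing reduction, not a many-one reduction. The graph $G_2$ cancels the unknown fill-in of certain walls. Kühn [10] uses an oracle for the analogous purpose.

**Method.** Bodlaender et al. [1], building on Bodlaender and Thilikos [2], first prove hardness for a graph made of large cliques. They then replace each clique by a wall, whose rows must all meet one bag, and finally split vertices of high degree. We follow this plan, with two changes.

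First, the cliques must fit together in the plane, so we use a ring of cliques in place of a co-bipartite graph (Sections 3 and 4). Its analysis uses three-way cuts at branching bags, as in Bonnet [3]. Second, fill-in counts all added edges and not just the largest bag, so we must control exactly how a wall interacts with its surroundings (Section 5).

## 2. Preliminaries

For a vertex set $J$, $N(J)$ is the set of vertices outside $J$ with a neighbour in $J$. Two disjoint sets *touch* if an edge joins them. We use the following standard facts [9, 11, 12], in which $H$ is chordal.

- **(F1)** Chordality is preserved by deleting vertices, contracting edges, replacing a vertex by a clique of twins, and gluing two chordal graphs along a clique. Completing the bags of a tree decomposition gives a triangulation. In particular, $\mu(G)\le \operatorname{tw}(G)\,|V(G)|$.
- **(F2)** If $J$ is connected and an induced path of $H-J$ has both ends in $N(J)$, then the whole path lies in $N(J)$.
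- **(F3)** If $J$ is connected and $Q\subseteq N(J)$ is a clique, then some vertex of $J$ is adjacent to all of $Q$.
- **(F4)** For any family of pairwise intersecting connected sets in $H$, some clique meets them all.
- **(F5)** $H$ has a perfect elimination ordering (the later neighbours of each vertex form a clique) that ends with any prescribed clique. If $v$ is the last vertex of a connected set $C$, then every vertex of $N(C)$ later than $v$ is adjacent to $v$.
- **(F6)** Every planar graph $G$ on $N$ vertices has $\mu(G)=O(N\log N)$.

A failure of (F2) would give a chordless cycle. Facts (F3) and (F4) follow from the Helly property of subtrees.

A *system* $\Sigma$ is a graph $\Lambda$ together with a family of vertex sets called *sockets*, with repetitions allowed. The graph $K(\Sigma)$ is obtained from $\Lambda$ by making every socket a clique. The *skeleton* of $\Sigma$ is obtained from $\Lambda$ by adding, for each socket, a new *hub* adjacent to the vertices of that socket.

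A system is a *ring* if the following hold.

- Its sockets are $S_i=N_i\cup N_{i+1}\cup T_i$ for $i\in\mathbb Z_m$, where $m\ge4$ and all the sets $N_i,T_i$ are pairwise disjoint.
- Each *neck* $N_i$ has even size, at least 12.
- The skeleton is drawn in the plane so that each neck is an interval in the cyclic order around each of its two hubs.

The vertices of the sets $T_i$ are called *loose*.

## 3. Hardness for a ring of cliques

### 3.1 A formula

Let $h=2|E(\Gamma)|\ge4$. In a plane drawing of $\Gamma$, draw a parallel copy of each edge of a spanning tree, and take a thin closed disc around the tree formed by the copies. The disc contains every vertex and meets each original edge in its two end segments.

Number the half-edges $1,\dots,h$ in the order in which they leave the disc. Their partition by vertices is noncrossing, as the drawing inside the disc shows. Their partition by edges is noncrossing, as the drawing outside shows.

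Take variables $x_1,\dots,x_h$ and the following clauses.

- An edge with half-edges $i,j$ gives the *outer* clause $x_i\vee x_j$.
- A vertex with half-edges $i_1<\dots<i_d$ gives the *inner* clauses $\neg x_{i_k}\vee x_{i_{k+1}}$ for $k<d$, and the inner unit clause $\neg x_{i_d}$.

The least number of violated clauses is $\operatorname{vc}(\Gamma)$. Indeed, setting exactly the half-edges of a vertex cover to true violates one clause per cover vertex. Conversely, every vertex with a true variable has a violated inner clause. These vertices, together with one endpoint for each violated outer clause, form a vertex cover.

### 3.2 The ring

Take a polygon with $m=3h$ vertices $p_1,q_1,r_1,\dots,p_h,q_h,r_h$, and put $p_{h+1}=p_1$. Call $q_ir_i$ the *middle side* of variable $i$. The *side of the literal* $x_i$ is $p_iq_i$, and that of $\neg x_i$ is $r_ip_{i+1}$.

Each clause gets a tree. Its leaves are called *terminals*, and each is assigned to a side.

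- For a unit clause, the tree is a single edge. One end is assigned to the middle side of the variable and the other to the side of the literal.
- For a two-literal clause, the tree has one *half* for each literal. A half has terminals $\alpha_1,\alpha_2$ on the middle side, a terminal $\alpha_3$ on the side of the literal, and two further vertices $u,u'$. Its edges are $u'\alpha_1,\ u'\alpha_2,\ u'u,\ u\alpha_3$. One more edge joins the vertices $u$ of the two halves.

For each side, form a socket from its two ends and its terminals. Call this system $\Sigma^*$.

Let $\nu$ be the total number of tree vertices, and put $M=2m\nu$ and $\theta=4mM^2$. Define weights $w(p_i)=\theta$ and $w(q_i)=w(r_i)=\theta+M$, and give tree vertices weight 1. Obtain $\Sigma_0$ from $\Sigma^*$ by replacing each polygon vertex $v$ by a neck of $w(v)$ vertices.

The system $\Sigma_0$ is a ring. Draw the hubs and necks along a circle, with the trees of inner clauses inside and those of outer clauses outside. In each of the two regions, a variable has at most one positive occurrence, attached on its left, and at most one negative occurrence, attached on its right. An inner two-literal clause joins the right of $i$ to the left of some $j>i$. Since both partitions are noncrossing, the trees can be drawn disjointly.

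**Lemma 2.** *One can compute in polynomial time an integer $b_0$ with*
$$0\le\mu(K(\Sigma_0))-b_0-\theta\operatorname{vc}(\Gamma)<\theta .$$

**Proof.** *Step 1: passing to weights.* Give an edge $vv'$ the weight $w(v)w(v')$. Then $\mu(K(\Sigma_0))-\sum_v\binom{w(v)}2$ equals the least weight of a triangulation of $K(\Sigma^*)$. For one inequality, replace vertices by cliques of twins. For the other, take a minimum triangulation of $K(\Sigma_0)$ and keep one independent uniformly random vertex of each neck. The resulting triangulation of $K(\Sigma^*)$ has the required expected weight.

Let $H$ triangulate $K(\Sigma^*)$, and let $\tau$ be the subgraph it induces on the polygon. By repeatedly splitting along chords, $\tau$ contains a polygon triangulation, which has $2m-3$ edges. In a polygon triangulation, $\deg q_i+\deg r_i\ge5$, with equality exactly when $p_ip_{i+1}$ is a diagonal. Call $\tau$ *standard* if it is a polygon triangulation containing all the diagonals $p_ip_{i+1}$.

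Let $\ell\le m\nu<M$ be the number of edges of $H$ between the trees and the polygon. If $\tau$ is standard, the weight of $H$ is
$$(2m-3)\theta^2+5hM\theta+\ell\theta+\rho,\qquad 0\le\rho\le(2m-3)M^2+Mm\nu+\nu^2<\theta. \tag{1}$$
Otherwise the weight is at least $(2m-3)\theta^2+(5h+1)M\theta$, which is larger. It therefore remains to minimize $\ell$ with $\tau$ standard.

A standard $\tau$ consists of a triangulation of the *central polygon* $p_1\dots p_h$ and an independent choice of a diagonal in each quadrilateral $p_iq_ir_ip_{i+1}$. Read the diagonal $p_ir_i$ as "$x_i$ is true" and the other diagonal as "$x_i$ is false". The *ear* of the quadrilateral is its triangle containing the middle side. A literal is true exactly when its side lies on the ear.

For a clause on two variables $i,j$, let $d\ge1$ be the number of central triangles on the dual path between $p_ip_{i+1}$ and $p_jp_{j+1}$. We show that, for fixed $\tau$, the least contribution of a clause to $\ell$ is
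$$19+d+[\text{violated}]\ \text{ for two literals},\qquad 5+[\text{violated}]\ \text{ for one literal}, \tag{2}$$
and that these values are attained simultaneously.

*Step 2: the upper bound in (2).* Take the tree decomposition of $\tau$ with one bag for each triangle and each edge, adjacent by inclusion. Put each terminal in the bag of its side.

For a two-literal clause, mark the vertices of the second half with bars, and proceed as follows.

- Put $u$ in all bags on the path between the two middle sides, and in the bag of the side of $\alpha_3$. It gets $d+6$ polygon neighbours.
- Put $\bar\alpha_3$ in all bags between its side and the middle side of its variable. It gets 3 polygon neighbours if its literal is true, and 4 otherwise.
- Attach new bags $\{\alpha_1,\alpha_2,u,u'\}$ and $\{\bar\alpha_1,\bar\alpha_2,\bar\alpha_3,u,\bar u,\bar u'\}$ to the bags of the respective middle sides.

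The other five terminals have two polygon neighbours each. Choosing the second literal to be true when possible gives (2). For a unit clause, extend the terminal on the side of the literal to the middle side in the same way.

*Step 3: the lower bound in (2).* The three edges of a triangle $\Delta$ of $\tau$ divide the sides of the polygon into three *directions*. Fix a clause tree, and let $Z_\Delta$ be the set of its vertices that are adjacent in $H$ to all of $\Delta$.

We claim that every path $P$ of the tree between terminals in different directions meets $Z_\Delta$. Let $e,e'$ be the sides of these terminals, so that the ends of $e$ and $e'$ lie in $N(P)$. Let $yz$ be the edge of $\Delta$ in the direction of $e$. Suppose $y$ is not an end of $e$ or $e'$. Then $e$ and $e'$ have ends strictly on opposite sides of $yz$. A shortest path between these ends in $\tau-z$ passes through $y$, so $y\in N(P)$ by (F2). By symmetry $\Delta\subseteq N(P)$, and (F3) proves the claim.

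A vertex lying in $k\ge1$ of the sets $Z_\Delta$ has at least $k+2$ polygon neighbours, because $\tau$ is outerplanar. For a terminal this also holds when $k=0$. This gives (2) for unit clauses, where the claim applies to one triangle if the literal is true and to two if it is false.

For a two-literal clause, call a half *active* if its $u$ or $u'$ lies in some $Z_\Delta$. The contribution of the clause is at least
$$12+\sum_\Delta|Z_\Delta|+2\cdot(\text{number of active halves}).$$
We have $|Z_\Delta|\ge1$ for the $d$ central triangles and for the four triangles of the two quadrilaterals. Charge to each half the terms of its two triangles, plus 2 if it is active. An active half is then charged at least 4.

Consider an inactive half. At its ear, $\alpha_1,\alpha_2$ are the only terminals of the tree in their direction. So $Z_\Delta$ contains both of them, or it contains $\alpha_3$ and a vertex of the other half. The charge is thus at least 3. If the literal is false, then at the other triangle $\{\alpha_1,\alpha_2\}$, $\{\alpha_3\}$ and the terminals of the other half lie in three different directions. Then $|Z_\Delta|\ge2$ there too, and the charge is at least 4.

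This proves (2) if some half is active. If neither is, then for each of the $d$ central triangles, $Z_\Delta$ contains all three terminals of one half. The contribution is then at least $12+6+3d\ge20+d$.

*Step 4: conclusion.* The sum of the numbers $d$ depends only on the central triangulation. It is a sum of triangle costs, where a triangle costs the number of clauses whose two variables lie in different directions from it. Its minimum is found by the usual dynamic program for polygon triangulation. The minimum number of violated clauses is $\operatorname{vc}(\Gamma)$. The lemma now follows from (1) and (2). ∎

## 4. Linking the cliques

A system is *admissible* if it has the following properties.

- **(A1)** Its skeleton is planar.
- **(A2)** $\Lambda$ is a forest. Each vertex either lies in exactly two sockets and has $\Lambda$-degree at most 1, or lies in no socket and has $\Lambda$-degree 3.
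- **(A3)** Any two sockets are joined by a sequence of sockets in which consecutive members share at least three vertices.
- **(A4)** The sockets are grouped into pairs of *partners*. Partners have the same size $k$ and are joined by $k$ vertex-disjoint paths in $K(\Sigma)$, with one-vertex paths allowed.

To *split* a socket $S=S'\cup S''$, add a set $Z$ of $t$ new vertices and replace $S$ by the sockets $S'\cup Z$ and $S''\cup Z$. Suppose $S'$ and $S''$ are intervals around the hub that are disjoint or share one end vertex. Then the skeleton stays planar, since the hub becomes two hubs joined by $t$ parallel paths.

**Lemma 3.** *Obtain $\Sigma'$ from an $n$-vertex system $\Sigma$ by splitting several sockets at once, with $t\ge n^2$. Suppose that for each split socket $S$, with new set $Z$, there is a connected set $C$ in $K(\Sigma')-(S\cup Z)$ with $S\subseteq N(C)$. Then*
$$\mu(K(\Sigma'))=\mu(K(\Sigma))+\sum_{S\text{ split}}\left(\binom t2+t|S|\right).$$

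**Proof.** The sum counts the edges of $K(\Sigma')$ incident with new vertices. Gluing each clique $S\cup Z$ to a minimum triangulation of $K(\Sigma)$ proves "$\le$".

Hence a minimum triangulation $H$ of $K(\Sigma')$ has fewer than $t$ further edges. So for each split socket $S$, some $z\in Z$ has no $H$-neighbour in $C$. Apply (F2) with $J=\{z\}$ to shortest paths with interior in $C$. This shows that $S$ is a clique of $H$. Thus $H$ induces a triangulation of $K(\Sigma)$ on the old vertices, which proves "$\ge$". ∎

**Lemma 4.** *From $\Sigma_0$ one can compute in polynomial time an admissible system $\Sigma_1$ and the difference $\mu(K(\Sigma_1))-\mu(K(\Sigma_0))$.*

**Proof.** We split sockets in rounds. In each round, $t$ is the least odd number that is at least the square of the current number of vertices.

While loose vertices exist, split every $S_i$ with $T_i\ne\emptyset$ as follows. Choose $\alpha\in T_i$ next to $N_i$ around the hub, and take $S'=N_i\cup\{\alpha\}$ and $S''=N_{i+1}\cup T_i$. The result is again a ring, with $Z\cup\{\alpha\}$ as a new neck. Each side initially has at most six terminals, so six rounds suffice.

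Now $S_i=N_i\cup N_{i+1}$ for all $i$. In one last round, split every $S_i$ into two disjoint intervals, each containing half of $N_i$ and half of $N_{i+1}$. Call the new set $Z_i$, and make the two new sockets partners. This is $\Sigma_1$. There are at most seven rounds, so its size is polynomial.

Lemma 3 applies in each round. After $S_i$ and its new set are deleted, the remaining socket vertices are connected along the ring. They include a neighbour of every vertex of $N_i\cup N_{i+1}$. Each loose vertex of $S_i$ is joined, through inner vertices of its tree, to a terminal originally assigned to another side, and that terminal is not in $S_i$.

Properties (A1) and (A2) hold by construction. For (A3), partners share $Z_i$, and some socket of pair $i-1$ shares at least $|N_i|/4\ge3$ vertices with some socket of pair $i$. For (A4), use the vertices of $Z_i$ as one-vertex paths. Join the two halves of $N_i$ by paths of length two through distinct vertices of $Z_{i-1}$, and join those of $N_{i+1}$ through $Z_{i+1}$. ∎

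## 5. Replacing the cliques by walls

### 5.1 The gadget

A *wall* with $k$ rows and $l$ columns has vertices $(i,j)$ for $1\le i\le k$ and $1\le j\le 2l$. Its edges are all pairs of the forms $(i,j)(i,j+1)$ and $(i,2j)(i+1,2j-1)$. Row $i$ consists of the vertices with first coordinate $i$. Column $j$ consists of those with second coordinate $2j-1$ or $2j$. Rows and columns are paths. A wall is planar, has maximum degree at most 3, and has treewidth $O(k)$.

Let $\Sigma$ be admissible, with vertex set $V$ and $|V|\le n$. Put
$$c=c_0n^3,\qquad \lambda=c^6,\qquad L=c^{10},$$
where $c_0$ is a sufficiently large absolute integer constant. The *gadget* of a socket $S$ is built as follows.

1. Take a wall with $c|S|$ rows and $L+3\lambda$ columns. Divide its rows into consecutive bands of $c$ rows, one for each $s\in S$, in the order of $S$ around its hub.
2. In the first $L+2\lambda$ columns, delete the edges between different bands. The part of a band in these columns is its *corridor*. The last $\lambda$ columns form the *base*.
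3. For each $s\in S$, add a cycle $\phi_0\phi_1\dots\phi_{c+1}\phi_0$, called the *cap*. For $1\le i\le c$, join $\phi_i$ to the first vertex of the $i$th row of the band of $s$. Join $s$ to $\phi_0$ and $\phi_{c+1}$.

The new vertices form the *interior* $I_S$. Let $G=G_c(\Sigma)$ be $\Lambda$ together with all the gadgets. Each gadget can be drawn in place of its hub, so $G$ is planar. Only socket vertices have degree above 3.

Consider one gadget with $S$ made a clique. Let $\gamma_c(|S|)$ be the least number of edges incident with $I_S$ in a triangulation of this graph.

**Proposition 5.** $\displaystyle \mu(G_c(\Sigma))=\mu(K(\Sigma))+\sum_S\gamma_c(|S|)$.

The inequality "$\le$" follows by gluing along the sockets. For the converse, fix a minimum triangulation $H$ of $G$. Since $G$ has $O(ncL)$ vertices, (F6) gives
$$|E(H)|\le c^{3/2}L. \tag{3}$$
In particular, every clique of $H$ has fewer than $\lambda$ vertices. The next lemma is the wall argument of [1, 2].

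**Lemma 6.** *In any wall with $\lambda$ columns contained in $G$, the rows pairwise touch in $H$.*

**Proof.** The unions of a row and a column are connected and pairwise intersect. By (F4), a clique meets them all. It misses some column, so it meets every row. ∎

### 5.2 A long corridor forces a high degree

The next lemma says that a socket vertex behaves as if it were joined directly to each of its rows.

**Lemma 7.** *For every corridor, its socket vertex $s$ has an $H$-neighbour in each of its $c$ rows.*

**Proof.** Call a corridor *bad* if the statement fails for it. We show that a bad corridor wastes more edges than a minimum triangulation can afford.

*Step 1: setup.* In each row, contract three segments to single vertices: the part in the first $\lambda$ columns of the corridor, the part in its last $\lambda$ columns, and the part in the base. This turns $H$ into a chordal graph $\hat H$ with at most $|E(H)|$ edges.

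By Lemma 6, each contracted corridor end and each contracted base is a clique of $\hat H$. Let $\hat G\subseteq\hat H$ be the contracted $G$ with these cliques added. Each corridor is now an induced subgraph $X$ of $\hat G$. From left to right, it consists of a $c$-clique $A$ next to its cap $\Phi$, then $L$ columns, then a $c$-clique $B$ next to the base.

The graph $\hat G-X-\Phi$ is 2-connected. Indeed, each contracted gadget, taken with its socket, is 2-connected. It remains so when one corridor is removed together with its cap and socket vertex. By (A3), the union of these graphs is 2-connected, and it contains $s$ because $s$ lies in a second socket. By (A2), the rest consists of trees attached at all their leaves, which preserves 2-connectivity.

Fix a perfect elimination ordering $\prec$ of $\hat H$ that ends with two vertices of some base. Let $d(v)$ be the number of later neighbours of $v$, and put $d(X)=\sum_{v\in X}d(v)$.

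A *completion* of $X$ is a chordal graph on $V(X)\cup\{s\}$ that contains $X$ and all edges from $s$ to $A\cup B$. Let $\beta$ be the least number of edges in a completion. It is the same for all corridors. If there are $q$ corridors, then
$$|E(H)|\le q\beta+O(n^2c^2\lambda)<q\beta+L/c. \tag{4}$$

To see this, delete the $L$ middle columns of every corridor from $G$. Identify $A$ and $B$ with the row vertices immediately before and after the deleted columns, and make $A\cup\{s\}$ and $B\cup\{s\}$ cliques. The resulting graph has $O(nc\lambda)$ vertices. Its treewidth is $O(nc)$, since deleting $O(nc)$ vertices leaves subgraphs of walls with $O(nc)$ rows.

This graph consists of a main part and, for each corridor, a part that contains $A\cup\Phi\cup\{s\}$ and meets the rest only in $s$. Triangulate the parts separately, using $O(n^2c^2\lambda)$ edges in total. For each corridor, glue an optimal completion to the main part along $B\cup\{s\}$, and then glue on the other part along $A\cup\{s\}$. This proves (4).

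Since $\sum_Xd(X)\le|E(H)|$, it now suffices to prove
$$\beta\le d(X)\ \text{ for every }X,\qquad \beta\le d(X)-L/c\ \text{ for bad }X. \tag{5}$$

*Step 2: edges leaving the corridor.* Fix $X$. For $v\in X$, let $C(v)$ be the component of $v$ in the subgraph of $X$ induced by $\{u:u\preceq v\}$. Let $D(v)$ be the neighbourhood of $C(v)$ in $X$. Any two sets $C(v)$ are either nested, or disjoint and non-touching in $X$. If $u\in D(v)$, then $C(u)\supseteq C(v)$.

Let $F$ be the graph that joins each $v$ to $D(v)$. This is the usual elimination graph of $X$, and $\prec$ is a perfect elimination ordering of it. By (F5), $X\subseteq F\subseteq\hat H$. Writing $o(v)$ for the number of later $\hat H$-neighbours of $v$ outside $X$, we get
$$d(X)\ge|E(F)|+\sum_{v\in X}o(v).$$

Let $U_0$ be the set of $v$ for which $C(v)$ meets $A\cup B$. Let $O\subseteq U_0$ be the set of $v$ for which $C(v)$ contains two vertices of $A$ or two vertices of $B$.

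We claim that $o(v)\ge1$ for $v\in U_0$. Let $C^*$ be the component of $v$ in the subgraph of $\hat G$ induced by $\{u:u\preceq v\}$, and let $D^*$ be its neighbourhood in $\hat G$. By (F5), $D^*$ is a clique of later $\hat H$-neighbours of $v$. The graph $\hat G-X$ is connected and meets $C^*\cup D^*$. It is not contained in $C^*$, as it contains the last vertex. So it meets $D^*$.

Next we claim that if $X$ is bad, then $o(v)\ge2$ for $v\in O$. Suppose instead that $D^*\setminus X=\{z\}$. The graph $\hat G-X-\Phi-z$ is connected, avoids $D^*$, and contains one of the last two vertices. Hence it also avoids $C^*$.

Distinct vertices of $B$ have distinct neighbours in the base, so $C(v)$ cannot contain two vertices of $B$. It therefore contains two vertices of $A$, and one of their neighbours in $\Phi$ lies in $C^*$. Since $\Phi\cup\{s\}$ is 2-connected, all of it except $z$ lies in $C^*$. This forces $z=s$.

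Every row of $X$ now leads from $\Phi\subseteq C^*$ to the base, which avoids $C^*\cup D^*$. So every row meets the clique $D^*$, which contains $s$. The contractions were made within rows, so $X$ is not bad. This proves the second claim.

Call $U\subseteq V(X)$ *closed* if $A\cup B\subseteq U$ and $D(v)\subseteq U$ for all $v\in U$. Adding to $F$ all edges from $s$ to a closed set gives a completion, as one sees by eliminating $s$ last. The set $U_0$ is closed. Hence $\beta\le d(X)$, and $\beta\le d(X)-|O|$ if $X$ is bad.

This proves (5) unless $|O|<L/c$, which we assume from now on.

*Step 3: a different completion.* Let $W$ be the set of $v\notin O$ for which $C(v)$ contains one of the $L$ columns. The last vertex of each column lies in $W\cup O$, so $|W|\ge L/2$. The set $U=U_0\cup W$ is closed. It gives a completion $F^+$ with at most $d(X)+|W|$ edges. We will delete at least $2|W|$ of these edges and still have a completion. This gives $\beta\le d(X)-L/2$ and proves (5).

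Let $C_i=C(w_i)$, for $1\le i\le r$, be the inclusion-minimal sets $C(v)$ that contain a column. They are disjoint and non-touching in $X$. Choose a column $J_i\subseteq C_i$ in each, numbered from left to right. Removing these columns leaves *gaps* $X_0,\dots,X_r$.

Put $D_i=D(w_i)$ and $Y_g=X_g\setminus\bigcup_iC_i$. Then
$$C_i\subseteq X_{i-1}\cup J_i\cup X_i,\qquad D_i\subseteq Y_{i-1}\cup Y_i.$$
Since $w_i\in U$, the set $D_i\cup\{s\}$ is a clique of $F^+$.

Add $s$ to each of the sets
$$Y_0,\quad C_1\cup D_1,\quad Y_1,\quad\dots,\quad C_r\cup D_r,\quad Y_r,$$
and call the results *pieces*. Let $F'$ be the union of the subgraphs of $F^+$ induced by the pieces. In the order shown, each piece is glued to the earlier ones along a clique of the form $(D_i\cap Y_g)\cup\{s\}$. So $F'$ is chordal. It contains every edge of $X$ and every edge of $F^+$ at $s$, so it is a completion.

*Step 4: counting the deleted edges.* Call $v$ *profitable* if at least $c-1$ edges from $v$ to $D(v)$ are missing from $F'$. Let $p$ be the number of profitable vertices, and put $k_i=|D_i|+1$. Following the rows outwards from $J_i$ gives:

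> (∗) If $v\notin O$ and $J_i\subseteq C(v)$, then $D(v)$ has at least $c-1$ vertices on each side of $J_i$.

Suppose $v\in W$ lies in no set $D_i\cup\{w_i\}$. By minimality, $v$ lies in no $C_i$, so it belongs to just one piece, of the form $Y_g\cup\{s\}$. The set $C(v)$ contains some $J_i$. Applying (∗) on the side of $J_i$ away from $v$ shows that $v$ is profitable. Thus
$$p\ge|W|-\sum_ik_i. \tag{6}$$

For $1\le g<r$, let $t_g$ be the first vertex with $J_g\cup J_{g+1}\subseteq C(t_g)$. Form $\lfloor(r-1)/2\rfloor$ disjoint pairs of consecutive gaps among $X_1,\dots,X_{r-1}$. From each pair select the gap with the later $t_g$, breaking ties arbitrarily.

Say $X_g$ is selected and $t_g\succeq t_{g+1}$; the other case is symmetric. For any row, let $v$ be its $\prec$-last vertex in $X_g$. The part of this row in $X_g$ meets both $D_g$ and $D_{g+1}$, so $v$ is later than $w_g$ and $w_{g+1}$. Hence $J_g\cup J_{g+1}\subseteq C(v)$. It follows that $v\succeq t_g\succeq t_{g+1}$, and so $J_{g+2}\subseteq C(v)$.

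No piece contains both $v$ and a vertex to the right of $J_{g+2}$. By (∗), $v$ is profitable unless $v\in O$. Each selected gap supplies $c$ such vertices, so
$$p\ge c(r-2)/2-|O|. \tag{7}$$

Suppose $p\le3|W|/c$. Then (6) gives $\sum k_i\ge|W|/2$. Since $|O|<2|W|/c$, (7) gives $r\le2+10|W|/c^2\le11|W|/c^2$. By Cauchy–Schwarz,
$$\sum_ik_i^2\ge c^2|W|/44\ge c^2L/88 .$$
On the other hand, the sets $D_i\cup\{w_i\}$ are cliques of $F$, and each vertex lies in at most two of them. Using $k^2\le4\binom k2+1$ and (3),
$$\sum_ik_i^2\le8|E(F)|+r\le9c^{3/2}L.$$
For large $c_0$ this is a contradiction. So $p>3|W|/c$, and at least $(c-1)p\ge2|W|$ edges were deleted. ∎

### 5.3 Proof of Proposition 5

We show that every socket is a clique of $H$. All neighbourhoods and edge counts $e(\cdot)$ below refer to $H$.

For $s\in S$ and $1\le a\le c$, let $R(S,s,a)$ be the $a$th row of the band of $s$ in the gadget of $S$. It touches $s$ by Lemma 7. Any two rows of one gadget touch, by Lemma 6 applied to the base.

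For each socket $S$, take disjoint paths $P_{S,s}$, for $s\in S$, in $K(\Sigma)$ from $s$ to the partner of $S$. Each meets $S$ only in $s$. Let $Q^a_{S,s}$ consist of the vertices of $P_{S,s}$ and all rows $R(S',v,a)$, where $v\in P_{S,s}$ and $S'$ is a socket other than $S$ that contains $v$.

For fixed $S$ and $a$, these sets are disjoint, avoid $I_S$, and are connected in $H$. They pairwise touch, since each contains a row of the partner's gadget. Contract each $Q^a_{S,s}$ to $s$, and delete all other vertices outside $I_S$. The result is a triangulation of the gadget in which $S$ is a clique. Hence
$$\gamma_c(|S|)\le e(I_S)+\sum_{s\in S}|N(Q^a_{S,s})\cap I_S|. \tag{8}$$

Let $\xi$ be the number of edges between different interiors, and put
$$\delta=\sum_S\Big(e(I_S,V)-\sum_{s\in S}|N(P_{S,s})\cap I_S|\Big).$$
Each vertex of $I_S$ contributes a nonnegative amount to $\delta$. It contributes at least 1 if it has two neighbours on one path $P_{S,s}$.

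Sum (8) over $S$ and average over $a$. An edge between two interiors contributes, at each of its two ends, for at most one value of $a$. Therefore
$$\sum_S\gamma_c(|S|)\le\sum_S\big(e(I_S)+e(I_S,V)\big)-\delta+\frac{2\xi}c\le|E(H)|-e(V)-\delta-\frac\xi2. \tag{9}$$
Combining this with the inequality "$\le$" of the proposition gives $\delta+\xi/2\le\mu(K(\Sigma))\le n^2/2$.

Call a vertex of $I_S$ *dirty* if it has a neighbour in another interior, or two neighbours on one path $P_{S,s}$. There are at most $\delta+2\xi\le2n^2<c$ dirty vertices in total. So we can fix $a$ such that no row with index $a$ contains a dirty vertex.

Fix $S$, and let $J=\bigcup_{s\in S}R(S,s,a)$. This set is connected, and $S\subseteq N(J)$. Each vertex of $J$ has at most one neighbour in each set $Q^a_{S,s}$.

If $N(J)$ contained two vertices of $Q^a_{S,s}$, then by (F2) it would contain two adjacent ones. By (F3), these would have a common neighbour in $J$, which is impossible. Thus $N(J)\cap Q^a_{S,s}=\{s\}$.

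For distinct $s,s'\in S$, take a shortest $s$–$s'$ path in $Q^a_{S,s}\cup Q^a_{S,s'}$. By (F2) it lies in $N(J)$, so it is the edge $ss'$. Hence every socket is a clique, and $H[V]$ triangulates $K(\Sigma)$. So $e(V)\ge\mu(K(\Sigma))$, and (9) gives the inequality "$\ge$". ∎

## 6. Reducing the degree to three

**Lemma 8.** *For admissible $\Sigma$, one can compute from $G_c(\Sigma)$ in polynomial time a planar cubic graph $G'$ and the difference $\operatorname{fill}(G')-\mu(G_c(\Sigma))$.*

**Proof.** A socket vertex $s$ forms a triangle $s\phi_0\phi_{c+1}$ with each of its two caps. To *detach* a cap, delete the edges $s\phi_0$ and $s\phi_{c+1}$, and add a new vertex $s_1$ adjacent to $s$, $\phi_0$ and $\phi_{c+1}$.

Detach one cap at every socket vertex, and detach the second one too if the vertex has an edge in $\Lambda$. The result is planar and has maximum degree 3. We show that each detachment increases $\mu$ by exactly 3.

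Adding $s_1$ to a triangulation of the old graph shows that the increase is at most 3. Conversely, contracting $ss_1$ in a triangulation of the new graph gives a triangulation of the old one. The contraction removes at least three edges if $s$ and $s_1$ have two common neighbours. By (F3), this holds if there are two internally disjoint $s$–$s_1$ paths avoiding the edge $ss_1$. By Menger's theorem, it suffices to show that $s$ and $s_1$ stay connected after deleting that edge and any other vertex $z$.

Call the vertex that currently forms the triangle with a cap its *apex*. In each gadget, the rows avoiding $z$ are connected through a base column avoiding $z$. Every apex other than $z$ is connected to these rows through its cap.

Two gadgets whose sockets share three vertices remain connected, since each of the two deletions affects at most one of the three connections. By (A3), all apexes other than $z$ therefore lie in one component, which contains $s_1$. The vertex $s$ is either an apex itself, or it has two routes to apexes that share only $s$: its edge to its other apex, and a route along its tree in $\Lambda$. So $s$ lies in that component too.

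Finally, while some vertex has degree below 3, join it by a bridge to the subdivision vertex of a new copy of $K_4$ with one edge subdivided. Fill-in is additive over blocks, so each copy adds exactly 1 to it. The resulting graph is planar and cubic. ∎

**Proof of Theorem 1.** Construct $\Sigma_0$ and $\Sigma_1$ as in Lemmas 2 and 4. Let $n$ be the number of vertices of $\Sigma_1$, and let $c=c_0n^3$.

For $k\ge3$, let $\Pi_k$ be the system with $k$ vertices, no edges, and two sockets, both equal to the whole vertex set. Its skeleton is $K_{2,k}$, and it is admissible. For $k\le n$, Proposition 5 gives
$$\mu(G_c(\Pi_k))=\binom k2+2\gamma_c(k).$$

Let $k_1,\dots,k_j$ be the socket sizes of the partner pairs of $\Sigma_1$, one for each pair. Applying Proposition 5 to $\Sigma_1$ gives
$$\mu(K(\Sigma_1))=\mu(G_c(\Sigma_1))-\sum_{i=1}^j\mu(G_c(\Pi_{k_i}))+\sum_{i=1}^j\binom{k_i}2 .$$

Let $G_1$ be the cubic graph that Lemma 8 produces from $G_c(\Sigma_1)$. Let $G_2$ be the disjoint union of the cubic graphs it produces from the graphs $G_c(\Pi_{k_i})$. Both are planar and have polynomial size. By Lemmas 4 and 8, $\operatorname{fill}(G_1)-\operatorname{fill}(G_2)$ differs from $\mu(K(\Sigma_0))$ by an integer computable in polynomial time. Lemma 2 now gives the formula. ∎

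## 7. Concluding remarks

The numbers $\gamma_c(k)$ are the only constants that the reduction cannot compute by itself. An algorithm computing them in time polynomial in $c$ and $k$ would turn Theorem 1 into a many-one NP-completeness result. The gap $\theta$ is tiny compared with the total fill-in, so the proof does not rule out an approximation scheme on planar graphs.
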